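\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathscr{A}_a}
\newcommand{\AR}{\mathscr{A{\!}R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\disc}{disc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Arc-analytic equations of optimal degree for arc-symmetric sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an arc-symmetric semialgebraic set of dimension $k\ge1$ is the zero set of an arc-analytic function whose degree over the field of rational functions is at most $\lceil 3k/2\rceil$, and at most $k+1$ if the set is compact. Both bounds are attained in every positive dimension and codimension. The function can be taken of class $C^p$ for any finite $p$.
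\end{abstract}
\maketitle

\section{Introduction}

A semialgebraic set $X\subset\R^n$ is \emph{arc-symmetric} if every analytic arc $\gamma:(-1,1)\to\R^n$ that maps $(-1,0)$ into $X$ lies entirely in $X$. A function is \emph{arc-analytic} if its composite with each analytic arc is analytic. We write $\A(\R^n)$ for the ring of arc-analytic semialgebraic functions on $\R^n$. Its elements are continuous \cite{Ku}.

A continuous semialgebraic function $f:\R^n\to\R$ satisfies an equation
\[
a_d(x)f(x)^d+\dots+a_1(x)f(x)+a_0(x)=0,\qquad a_i\in\R[x],\quad a_d\ne0 .
\]
We call the least possible $d$ the \emph{degree} of $f$ and denote it by $\deg f$. For $f\in\A(\R^n)$, it is the degree of $f$ as an algebraic element over $\R(x_1,\dots,x_n)$.

Kurdyka \cite[Conj.\,6.3]{Ku} conjectured, and Adamus and Seyedinejad \cite[Thm.\,1]{AS1} proved, that every arc-symmetric semialgebraic set is the zero set of some $f\in\A(\R^n)$. We determine how large the degree of such an equation has to be.

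\begin{theorem}\label{thm:main}
Let $X\subset\R^n$ be an arc-symmetric semialgebraic set of dimension $k\ge1$, and let $p\in\N$. There is a function $f\in\A(\R^n)$, of class $C^p$ and analytic outside the Zariski closure of $X$, such that
\[
X=f^{-1}(0)\qquad\text{and}\qquad \deg f\le\lceil 3k/2\rceil .
\]
If $X$ is compact, one can take $\deg f\le k+1$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $1\le k<n$. There is an arc-symmetric semialgebraic set $X\subset\R^n$ of dimension $k$ such that $\deg f\ge\lceil 3k/2\rceil$ for every $f\in\A(\R^n)$ with zero set $X$. There is also a compact one such that $\deg f\ge k+1$ for every such $f$.
\end{theorem}

Arc-symmetric semialgebraic sets are the closed sets of Kurdyka's $\AR$ topology \cite{Ku}. The theorem of \cite{AS1} was later strengthened to an extension theorem \cite{AS2}, and carried over to locally closed semialgebraic ambient sets \cite{AACV} and to C-semianalytic sets \cite{Ad1}. Its globally subanalytic analogue is false \cite{Ad2}. These results concern the existence of an equation. The constructions of \cite{AS1,AS2} go through Efroymson's extension theorem and provide no bound on the degree. We know of no earlier bound in terms of the dimension.

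\begin{remark}
The functions of degree one are the regulous functions. Their zero sets are the Euclidean closed, Zariski constructible sets \cite{FHMM}. Our theorems thus measure the gap between the regulous and the $\AR$ topologies. For $n\ge2$, the least $d$ such that every $\AR$-closed subset of $\R^n$ has an arc-analytic equation of degree at most $d$ is $\lceil 3(n-1)/2\rceil$.
\end{remark}

Section~\ref{sec:prelim} collects our tools. In Section~\ref{sec:cubic} we separate closed semialgebraic sets by roots of cubic equations. In Section~\ref{sec:proof} we attach a quadratic or cubic equation to each stratum of the Zariski closure of $X$, and glue these equations so that their degrees add rather than multiply. As in \cite{Ku,AS1}, desingularization is used to pull $X$ apart from the rest of its Zariski closure. Differentiability is dealt with in Section~\ref{sec:smooth}, and Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}.

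\section{Preliminaries}\label{sec:prelim}

Let $M\subset\R^N$ be semialgebraic. A function on $M$ is \emph{regular} if it is a quotient of polynomials whose denominator has no zero on $M$. It is \emph{analytic} if it is locally the restriction of an analytic function on an open subset of $\R^N$. For complex-valued functions these terms refer to the real and imaginary parts. For a polynomial $H$ in $t$, we let $\|H\|$ be the largest absolute value of a coefficient. A continuous root of a monic polynomial with regular coefficients is semialgebraic.

We use two standard facts \cite[Props.\,2.6.2 and 2.6.4]{BCR}.
\begin{itemize}
\item[(G)] A continuous semialgebraic function on a closed set is bounded by a polynomial $\Lambda(y)=c(1+|y|^2)^e$.
\item[(L)] If $g$ is continuous semialgebraic on a locally closed set and $h$ is continuous semialgebraic on $\{g\neq0\}$, then $g^eh$, extended by zero, is continuous for large $e$.
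\end{itemize}
A \emph{large polynomial} means a sufficiently large $\Lambda$ as in (G), and a \emph{small function} means the reciprocal of one.

\begin{lemma}\label{lem:deg}
Let $f:\R^n\to\R$ be continuous and semialgebraic, and let $G,Q,D\in\R(x)[t]$ with $G\ne0$. Suppose that on a dense open set there is a function $\rho$ with $G(x,\rho)=0$, $D(x,\rho)\ne0$ and $f=Q(x,\rho)/D(x,\rho)$. Then $\deg f\le\deg_tG$.
\end{lemma}

\begin{proof}
Remove from $G$ all irreducible factors that divide $D$. Then $\rho$ is still a root on a dense set, and $Q/D$ is an element of the algebra $\R(x)[t]/(G)$. Its characteristic polynomial, with denominators cleared, annihilates $f$.
\end{proof}

The next lemma is a case of Tougeron's implicit function theorem \cite{To}.

\begin{lemma}\label{lem:toug}
Let $F,R$ be polynomials in $t$ with analytic coefficients on $M$, and let $\rho$ be an analytic root of $F$. Suppose that their degrees, $\|F\|$ and $|\rho|$ are at most $c$, and that $\|R\|\le\delta$. If $\delta$ is small in terms of $c$, then $F+F'(\rho)^2R$ has an analytic root $\rho^*=\rho+O_c(\delta)$, and $\rho^*=\rho$ wherever $R(\rho)=0$.
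\end{lemma}

\begin{proof}
Put $e=F'(\rho)$. Then $F(\rho+ew)=e^2(w+w^2Q(w))$, where $Q$ has analytic coefficients bounded in terms of $c$. On an interval about $0$ depending only on $c$, the equation
\[
w+w^2Q(w)+R(\rho+ew)=0
\]
has exactly one solution. This solution is simple, hence analytic, and is $O_c(\delta)$. Take $\rho^*=\rho+ew$.
\end{proof}

We say that a function \emph{separates} $A$ from $B$ if it is negative on $A$ and positive on $B$. The following cases of polynomial separation are well known; see \cite{AAB} for the general problem.

\begin{lemma}\label{lem:poly}
Disjoint closed semialgebraic sets $A,B\subset\R^N$ are separated by a polynomial in each of these cases:
\begin{itemize}
\item[(i)] some polynomial separates them outside a bounded set (for instance, $A$ is compact);
\item[(ii)] one of them has dimension at most one.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $g$ separate the sets in $\{|y|\ge r-1\}$, where $r>1$. By the Weierstrass approximation theorem, some polynomial $g_0$ separates them in $\{|y|\le r+1\}$. By (G), the polynomial $g_0+(|y|/r)^{2e}g$ works for large $e$.

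(ii) Suppose that the Zariski closure $\Gamma$ of $B$ has dimension at most one. Outside a large ball, $\Gamma$ is a finite union of half-branches, each lying in $A$, in $B$, or outside both. Each half-branch belongs to a real place of a component of $\Gamma$, and the two half-branches of a place are distinguished by the sign of a uniformizer. By weak approximation, some rational function, and hence some polynomial, has prescribed signs on these half-branches near infinity. By (i), a polynomial $g$ separates $A\cap\Gamma$ from $B$. If $P\ge0$ is an equation of $\Gamma$ and $\Lambda$ is large, then $g-\Lambda P$ separates $A$ from $B$.
\end{proof}

\section{Separation by roots of cubics}\label{sec:cubic}

Throughout this section, $M\subset\R^N$ is closed and semialgebraic, $A,B\subset M$ are disjoint closed semialgebraic sets, and $\eta_0$ is a polynomial, non-negative on $M$, whose zeros in $M$ lie in $A\cup B$.

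We first construct a regular map to the circle whose argument grows by $2\pi m$ from $B$ to $A$, where $m$ is a power of $4$. The proof starts from Mostowski's separation by square roots (see \cite[\S\,2.7]{BCR}). The power of two is analogous to the one in Mah\'e's theorem on signatures \cite{Ma}. Since $m\equiv1\pmod 3$, trisecting the argument will distinguish $A$ from $B$.

\begin{lemma}\label{lem:angle}
Let $P\ge0$ be a polynomial, let $E=M\cap\{P=0\}$, and suppose that a polynomial $b$ separates $A\cap E$ from $B\cap E$. There is a positive integer $m\equiv1\pmod3$ such that, for every $\delta>0$, there are an analytic $\theta:M\to\R$ and a regular $v:M\to\C$, with $|v|\le1$, satisfying:
\begin{itemize}
\item[(a)] $e^{i\theta}$ is regular;
\item[(b)] $|\theta-2\pi m|+|v-1|<\delta$ on $A$, and $|\theta|+|v-1|<\delta$ on $B$, and the left sides vanish at the zeros of $\eta_0$ in $A$ and $B$ respectively;
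\item[(c)] at each point of $E$ there is $\theta'\in[0,2\pi]$ with $v=e^{i\theta'}$ and $|\theta-m\theta'|<\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
By the finiteness theorem \cite[Thm.\,2.7.2]{BCR}, $A=\bigcup_j\bigcap_l\{Q_{jl}\ge0\}$ for some polynomials $Q_{jl}$. For large $\Lambda$, the function
\[
h=\Lambda\prod_j\sum_l\bigl(|Q_{jl}|-Q_{jl}\bigr)-1
\]
separates $A$ from $B$. List the $Q_{jl}$ as $Q_1,\dots,Q_r$, adding a zero polynomial if necessary to make $r$ even, and put $m=2^r$.

The closed set $(A\cap\{b\ge0\})\cup(B\cap\{b\le0\})$ misses $E$. Hence, for any $e\ge1$ and then for large $\Lambda'$, the function $b+\Lambda'P^eh$ separates $A$ from $B$. For large $e$ it has the form $b+P\,\Phi(y,|PQ_1|,\dots,|PQ_r|)$ with $\Phi$ a polynomial. Let $\varepsilon$ be a small function and put $q_\nu=1+(PQ_\nu/\varepsilon)^2$. As $\varepsilon\sqrt{q_\nu}$ is within $\varepsilon$ of $|PQ_\nu|$, the function
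\[
\varphi=b+P\,\Phi(y,\varepsilon\sqrt{q_1},\dots,\varepsilon\sqrt{q_r})
\]
still separates $A$ from $B$.

Choose small functions $\varepsilon_\nu$ so that the functions $c_\nu=\varepsilon_\nu q_\nu^{1/4}(\sqrt{q_\nu}+1)$ satisfy $2c_1<|\varphi|$ on $A\cup B$ and $2c_{\nu+1}\le c_\nu$ on $M$. For $\sigma\in\{\pm1,\pm i\}^r$, let $\psi_\sigma$ be the result of substituting $\kappa_\nu=\sigma_\nu q_\nu^{1/4}$ in
\[
b+P\,\Phi(y,\varepsilon\kappa_1^2,\dots,\varepsilon\kappa_r^2)+\sum_\nu\varepsilon_\nu\kappa_\nu(\kappa_\nu^2-1).
\]
For each of the $m$ real vectors $\sigma$, the function $\psi_\sigma$ is real, separates $A$ from $B$, and equals $b$ on $E$. For non-real $\sigma$, its imaginary part is a non-empty sum of terms $\pm c_\nu$ with distinct indices, so it never vanishes.

Let $\eta$ be $\eta_0$ times a small function, and set
\[
\theta=2\sum_{\sigma\ \mathrm{real}}\arg(\psi_\sigma+i\eta)+2\sum_{\sigma\ \text{non-real}}\arg\Bigl(1+\frac{i\eta}{\psi_\sigma}\Bigr),
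\qquad
v=1+\frac{2i\eta\,(b+i\eta)}{b^2+\eta^2+P}.
\]
The arguments in the first sum lie in $[0,\pi]$, and those in the second are taken near $0$. Both functions are well defined, because the zeros of $\eta$ lie in $A\cup B$.

The product $W=\prod_\sigma(\psi_\sigma+i\eta)$ is a polynomial in the $q_\nu^{1/4}$, with regular coefficients, that is invariant under multiplying any one of them by $i$. So $W$ is regular. The non-real $\psi_\sigma$ come in conjugate pairs, hence $e^{i\theta}=W/\overline W$. This proves (a).

By (G), we can make $\eta/\psi_\sigma$ uniformly small on $M$ for non-real $\sigma$, and on $A\cup B$ for real $\sigma$. We can do the same for $\eta/\sqrt{b^2+P}$ on $A\cup B$. This gives (b).

Finally, where $\eta\ne0$, the number $v$ is a convex combination of $1$ and $(b+i\eta)/(b-i\eta)$, so $|v|\le1$. On $E$ it equals this quotient, and (c) holds with $\theta'=2\arg(b+i\eta)$.
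\end{proof}

Let $C\in\R[t]$ be monic with simple real roots, the least being $c_-$ and the greatest $c_+$. Let $a\ne a'$ be two roots of $C$. A \emph{$\delta$-switch from $a$ to $a'$} consists of a monic polynomial $H$ of the same degree as $C$, with real regular coefficients on $M$, and a real analytic root $\tau$ of $H$, such that:
\begin{itemize}
\item[(S1)] $c_--\frac16\le\tau\le c_++\frac16$;
\item[(S2)] $\|H-C\|+|\tau-a'|<\delta$ on $A$, and $\|H-C\|+|\tau-a|<\delta$ on $B$, and the left sides vanish at the zeros of $\eta_0$ in $A$ and $B$ respectively.
\end{itemize}

\begin{proposition}\label{prop:switch}
In each of the following cases, a $\delta$-switch exists for every $\delta>0$, with $\|H\|$ bounded by a constant depending only on $C$.
\begin{itemize}
\item[(i)] $C=(t-a)(t-a')$, $a'=a+1$, and a polynomial separates $A$ from $B$.
\item[(ii)] The roots of $C$ are three consecutive integers.
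\item[(iii)] $C=t(t-1)(t-2)$, $a=1$, $a'=2$, and $E$ is as in Lemma~\ref{lem:angle}. In this case one can also arrange that $H(0)=0$ and $\tau\ge\frac56$ on $E$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $b$ separate $A$ from $B$, and put $\theta=2\arg(b+i\varepsilon\eta_0)$ with $\varepsilon$ a small function. Take $H=C+(1-\cos\theta)/8$ and $\tau=a+(1-\cos(\theta/2))/2$.

(ii) Apply Lemma~\ref{lem:angle} with $P=1$, $b=0$ and a sufficiently small tolerance. Put $\zeta=e^{2\pi i/3}$ and $\omega=e^{i\theta/3}$. Then $\omega$ is near $1$ on $B$ and near $\zeta^m=\zeta$ on $A$. Let $c$ be the middle root of $C$. There is $\alpha\in\C$ such that $T(w)=c+\operatorname{Re}(\alpha w)$ maps $1,\zeta,\zeta^2$ to $a$, $a'$ and the third root, and $|\alpha|=2/\sqrt3<7/6$. Take $\tau=T(\omega)$ and $H=\prod_{l=0}^2(t-T(\zeta^l\omega))$. The coefficients of $H$ are polynomials in $e^{\pm i\theta}$, so they are regular.

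(iii) We deform the equation $w^3=e^{i\theta}$ near $E$ until it acquires a rational root. For parameters $|\omega|=1$, $|z|\le1$, $0\le\lambda\le1$, put $u=\omega^3$ and
\[
F(w)=w^3-u-\frac\lambda2\Bigl(\zeta(\bar z^2-uz)\,w+\zeta^2(\bar z-uz^2)\,w^2\Bigr).
\]
One has $w^3\,\overline{F(1/\bar w)}=-\bar uF(w)$, so $w\mapsto1/\bar w$ permutes the roots. If $|z|=1$, then
\begin{equation}\label{eq:rot}
z^3F(w)=(zw)^3-uz^3-\frac\lambda2(1-uz^3)\bigl(\zeta zw+\zeta^2(zw)^2\bigr).
\end{equation}

Let $L$ be the set of pairs $(\omega,z)$ with $\omega z=e^{i\vartheta/3}$ for some $\vartheta\in[0,2\pi]$. For such a pair, and for $zw=e^{i\xi}$ with $0\le\xi\le2\pi/3$, formula \eqref{eq:rot} turns the equation $F(w)=0$ into
\[
\arg c(\xi)=\frac\vartheta2,\qquad\text{where}\quad c(\xi)=e^{3i\xi/2}+\lambda\cos\Bigl(\frac\xi2+\frac\pi3\Bigr).
\]
The curve $c$ runs through the upper half-plane from $1+\lambda/2$ to $-1-\lambda/2$. Its argument has positive derivative, since
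\[
\operatorname{Im}(\bar cc')=\tfrac32+\tfrac{3\lambda}2\cos\tfrac{3\xi}2\cos\bigl(\tfrac\xi2+\tfrac\pi3\bigr)+\tfrac\lambda2\sin\tfrac{3\xi}2\sin\bigl(\tfrac\xi2+\tfrac\pi3\bigr)\ge\tfrac34 .
\]
So there is exactly one solution $\xi$, and it is simple. For $\lambda=0$ it gives $w=\omega$.

We thus have a continuous simple root $w_*$ of modulus one on the compact set $K=\{\lambda=0\}\cup(L\times[0,1])$, equal to $\omega$ on the first part. It extends analytically to the closed $\delta_0$-neighbourhood of $K$, for some $\delta_0>0$. The extension still has modulus one, by the symmetry of the roots. On this neighbourhood put
\[
T(w)=1+\frac{zw-\bar z/w}{i\sqrt3},\qquad H=\prod_{F(w)=0}(t-T(w)),\qquad\tau=T(w_*).
\]
The roots of $F$ have product $u$, so the coefficients of $H$ are polynomials in $u,\bar u,z,\bar z,\lambda$. They are real, because $\overline{T(w)}=T(1/\bar w)$. Also $\tau=1+\frac2{\sqrt3}\operatorname{Im}(zw_*)$, which gives (S1). We record three further properties.
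\begin{itemize}
\item If $z=1$ and $\omega$ is $1$ or $\zeta$, then $H=C$ and $\tau$ is $1$ or $2$ respectively, for every $\lambda$.
\item If $(\omega,z)\in L$, then $\tau\ge1$.
\item If $|z|=\lambda=1$, then $\zeta^2/z$ is a root of $F$ by \eqref{eq:rot}, and so $H(0)=0$.
\end{itemize}

Now apply Lemma~\ref{lem:angle} with a tolerance $\delta'<\delta_0$, and substitute
\[
\omega=e^{i\theta/3},\qquad z=\bar v^{\,(m-1)/3},\qquad\lambda=1/(1+\Lambda P).
\]
On $E$ we have $|z|=\lambda=1$ and $\omega z=e^{i\theta'/3}e^{i(\theta-m\theta')/3}$, so $(\omega,z)$ is within $\delta'$ of $L$. Therefore the closed semialgebraic set on which $\dist((\omega,z),L)\ge\delta_0$ misses $E$. For large $\Lambda$ we have $\lambda<\delta_0$ on this set. Hence the parameters stay within $\delta_0$ of $K$ on all of $M$. Since $m$ does not depend on $\delta'$, the three properties and uniform continuity give the remaining assertions when $\delta'$ is small.
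\end{proof}

\begin{remark}
Case (ii), with $M=\R^N$ and $\eta_0=1$, shows that any two disjoint closed semialgebraic sets are separated by a Nash function of degree at most three. By contrast, the number of square roots needed in Mostowski's theorem grows with the dimension \cite{St}.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

If $k=n$, then $X=\R^n$ and there is nothing to prove. Let $k<n$, and let $V_k$ be the Zariski closure of $X$. Choose algebraic sets $V_k\supset\dots\supset V_0$ with $\dim V_j\le j$ such that, for $1\le j\le k$, the set $S_j=V_j\setminus V_{j-1}$ is empty or nonsingular of dimension $j$, and $X\cap S_j$ is open and closed in $S_j$. Let $P_j\ge0$ be a polynomial with zero set $V_j$. Put $U_j=\R^n\setminus V_{j-1}$ and $U_0=\R^n$. Recall that $X$ is closed \cite{Ku}.

\subsubsection*{Step 1: Separating the strata}
Starting from $M_0=\R^n$, we construct closed semialgebraic sets $M_1,\dots,M_k$ with the following properties.
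\begin{itemize}
\item[(M1)] $M_j$ is the closure of the graph of a bounded regular map on $U_j$, whose components include those used for $M_{j-1}$.
\item[(M2)] The closures of $X\cap U_j$ and $S_j\setminus X$ in $M_j$ are disjoint. The closure of $S_j$ is the zero set of a non-negative coordinate function $\eta_j$ on $M_j$.
\end{itemize}
Here $U_j$ is identified with the part of $M_j$ lying over it. By (M1) there are proper projections $M_j\to M_{j-1}$. We pull back functions and sets along them without changing notation.

Take a desingularization $\pi:\widetilde Z\to Z$ of the Zariski closure $Z$ of $S_j$ \cite{Hi}. Thus $\widetilde Z$ is a nonsingular real algebraic set, and $\pi$ is proper, regular, and biregular over $S_j$. A connected component of $\widetilde Z$ that meets $\pi^{-1}(X\cap S_j)$ has an open subset mapped into $X$. By arc-symmetry, the whole component is mapped into $X$ (cf.\ \cite[Thm.\,2.6]{Ku}). So $X\cap S_j$ and $S_j\setminus X$ lift to disjoint unions of components.

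Extend $\pi^{-1}|_{S_j}$ to a regular map on $U_j$, replacing each component $a/b$ by $ab/(b^2+P_j)$. Make it bounded by composing with an inverse stereographic projection. Adjoin its components to those used for $M_{j-1}$, and let $\iota$ be the resulting graph embedding of $U_j$. As $\pi$ is proper, the closures $Y_1$ of $\iota(X\cap S_j)$ and $Y_0$ of $\iota(S_j\setminus X)$ are disjoint. The set
\begin{multline*}
O=\{x\in U_j:\dist(\iota(x),Y_1)<P_{j-1}(x)\}\\
\cup\{x\in U_j\setminus X:\dist(\iota(x),Y_0)<P_{j-1}(x)\}
\end{multline*}
is an open neighbourhood of $S_j$. By (G), applied on the graph of $1/P_{j-1}$, there is a positive regular function $\varepsilon$ on $U_j$ with $\varepsilon\le P_j$ outside $O$. Put $\eta_j=P_j/(P_j+\varepsilon)$, and let $M_j$ be the closure of the image of $(\iota,\eta_j)$.

Suppose that points $x_\nu\in U_j$ converge in $M_j$ to a zero of $\eta_j$. Then $x_\nu\in O$ for large $\nu$. Either the limit is a point of $S_j$, or $P_{j-1}(x_\nu)\to0$. In both cases the limit lies in $(Y_0\cup Y_1)\times\{0\}$, and it lies in $Y_1\times\{0\}$ if all $x_\nu$ belong to $X$. This proves (M2).

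\subsubsection*{Step 2: One switch for each stratum}
Put $d_0=0$, $d_1=1$ and, for $j\ge1$,
\[
d_{j+1}=\begin{cases}j+1&\text{if $X$ is compact,}\\ \lceil3j/2\rceil&\text{otherwise.}\end{cases}
\]
Let $\Pi_j=\prod_{0\le l<d_j}(t-l)$. Call the index $j=2$ \emph{exceptional} when $X$ is not compact. Put $C_j=\Pi_{j+1}/\Pi_{j-1}$, except that $C_2=\Pi_3=t(t-1)(t-2)$ for the exceptional index. If $X$ is compact or $j=1$, then $C_j$ is quadratic. Otherwise its roots are three consecutive integers.

Fix $\delta>0$, sufficiently small in terms of $k$. From now on all $O$-constants depend only on $k$. We construct inductively a $\delta$-switch $(H_j,\tau_j)$ on $M_j$, for the polynomial $C_j$, from $d_{j-1}$ to $d_j$. It determines disjoint open semialgebraic subsets of $M_j$,
\begin{align*}
A_j&=\{\|H_j-C_j\|+|\tau_j-d_j|<\delta\},\\
B_j&=\{\|H_j-C_j\|+|\tau_j-d_{j-1}|<\delta\}.
\end{align*}
With $A_0=M_0$, the data for the $j$-th switch are
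\[
A=\overline{X\cap U_j},\qquad B=\overline{S_j\setminus X}\cup(M_j\setminus A_{j-1}),\qquad\eta_0=\eta_j .
\]
The sets $A$ and $B$ are disjoint, by (M2) and because $A_{j-1}$ contains the closure of $X\cap U_{j-1}$.

If $X$ is compact then so is $A$, and if $j=1$ then $\dim B\le1$. In these cases we use Lemma~\ref{lem:poly} and Proposition~\ref{prop:switch}(i). For non-compact $X$ and $j\ge3$ we use Proposition~\ref{prop:switch}(ii).

For the exceptional index we use Proposition~\ref{prop:switch}(iii) with $P=P_1$, so that $E$ is the part of $M_2$ over $V_1$. We must separate $A\cap E$ from $B\cap E$ by a polynomial. Let $E'$ and $E''$ be the parts of $E$ over $X\cap S_1$ and $S_1\setminus X$. They become closed sets when the coordinate $1/P_0$ is adjoined. Since $X\cap S_1\subset A_1$ and $S_1\setminus X\subset B_1$, we have $E''\subset B$, while $B\cap E'$ lies in the frontier of $S_2\setminus X$ and so has dimension at most one. Apply Lemma~\ref{lem:poly}(ii) twice, the first time on the curve $S_1$. We get polynomials $b_1,b_2$ in the enlarged coordinates such that
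\begin{itemize}
\item $b_1$ separates $E'$ from $E''$;
\item $b_2$ separates $B\cap E'$ from $(A\cap E')\cup E''$.
\end{itemize}
For large $e$, the product $P_0^eb_1b_2$ is a polynomial in the original coordinates. It separates $A\cap E$ from $B\cap E$ outside the compact part of $E$ over $V_0$. Lemma~\ref{lem:poly}(i) now gives the required polynomial. Hence, for the exceptional index,
\begin{equation}\label{eq:exc}
H_2(0)=0\quad\text{and}\quad\tau_2\ge\tfrac56\qquad\text{over }V_1 .
\end{equation}

Since $M_j\setminus A_{j-1}\subset B_j$, we have in $M_j$
\begin{equation}\label{eq:nest}
M_j=A_{j-1}\cup B_j,\qquad A_j\subset A_{j-1},\qquad B_{j-1}\subset B_j,
\end{equation}
where $B_0=\varnothing$.

\subsubsection*{Step 3: Gluing the switches}
Put $G_0=1$, $G_1=t$ and $\rho_1=0$. For $1\le j\le k$ we construct a monic polynomial $G_{j+1}$ of degree $d_{j+1}$, with regular coefficients of size $O(1)$ on $M_j$, and an analytic root $\rho_{j+1}$ of it. They will satisfy
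\begin{gather}
\rho_{j+1}=\rho_j+O(\delta)\ \text{ on }B_j,\qquad \rho_{j+1}=\tau_j+O(\delta)\ \text{ on }A_{j-1},\label{eq:near}\\
G_{j+1}=\Pi_{j+1}+O(\delta),\quad\rho_{j+1}=d_j+O(\delta)\quad\text{on }A_j.\label{eq:std}
\end{gather}
Note that \eqref{eq:std} holds for $j=0$. Suppose that $G_j$ and $\rho_j$ have been constructed. By \eqref{eq:near} and (S1), $-\frac12\le\rho_j\le d_j-\frac12$.

Let $D_j=\Pi_{j+1}/\Pi_j$. Let $K_j=G_{j-1}$, except that $K_2=1$ for the exceptional index. Put
\[
\mu=\frac{\disc H_j}{\disc C_j},\qquad\nu=\frac{\disc G_j}{\disc\Pi_j},
\]
where monic polynomials of degree at most one have discriminant $1$. Then $\mu=1+O(\delta)$ on $B_j$, and $\nu=1+O(\delta)$ on $A_{j-1}$. By \eqref{eq:nest}, $\mu+\nu-\mu\nu=1+O(\delta)$ on all of $M_j$. Define the monic polynomial $G_{j+1}$ by
\begin{align}
(\mu+\nu-\mu\nu)\,G_{j+1}&=\mu\,G_jD_j+\nu\,K_j(H_j-\mu C_j)\label{eq:one}\\
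&=\nu\,K_jH_j+\mu\,(G_jD_j-\nu K_jC_j).\label{eq:two}
\end{align}
To find its root we use the identity $\disc G=G'(\rho)^2\disc(G/(t-\rho))$, valid for a root $\rho$ of a monic polynomial $G$.

On $B_j$, take $F=\mu G_jD_j$ with the root $\rho_j$. The roots of $D_j$ are at least $d_j$, so $\mu D_j(\rho_j)$ is bounded away from zero. By the identity, $\nu$ is $F'(\rho_j)^2$ times an analytic function of size $O(1)$. Also $H_j-\mu C_j=O(\delta)$. Lemma~\ref{lem:toug} and \eqref{eq:one} give an analytic root $\rho_j+O(\delta)$ of $G_{j+1}$.

On $A_{j-1}$, take $F=\nu K_jH_j$ with the root $\tau_j$. Here $K_j=\Pi_{j+1}/C_j+O(\delta)$, by \eqref{eq:nest} and \eqref{eq:std}. So $\nu K_j(\tau_j)$ is bounded away from zero by (S1), and $G_jD_j-\nu K_jC_j=O(\delta)$. In the same way, Lemma~\ref{lem:toug} and \eqref{eq:two} give an analytic root $\tau_j+O(\delta)$.

On $A_{j-1}\cap B_j$ we have $G_{j+1}=\Pi_{j+1}+O(\delta)$, and both roots are $d_{j-1}+O(\delta)$. They coincide there, since $\Pi_{j+1}$ has simple roots. Together they define $\rho_{j+1}$, and \eqref{eq:near} and \eqref{eq:std} hold. By the last assertion of Lemma~\ref{lem:toug},
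\begin{equation}\label{eq:fix}
\rho_{j+1}=\rho_j\ \text{ at each point of $B_j$ where $K_j(H_j-\mu C_j)$ vanishes at }t=\rho_j .
\end{equation}

\subsubsection*{Step 4: The roots over the strata}
Let $1\le j\le l\le k$ and $x\in S_j$. We claim that, on the whole fibre of $M_l$ over $x$,
\begin{align}
\rho_{l+1}&=\rho_j(x)&&\text{if }x\notin X,\label{eq:out}\\
G_j(\rho_{l+1})&\ne0&&\text{if }x\in X.\label{eq:in}
\end{align}

Let $x\notin X$. The fibre lies in $B_l$ by \eqref{eq:nest}, and we apply \eqref{eq:fix} inductively. For $l=j$ we have $\eta_j(x)=0$, so $H_j=C_j$ and $\mu=1$. For a non-exceptional $l>j$ we have $K_l(\rho_l)=G_{l-1}(\rho_{l-1})=0$. If $l=2$ is exceptional and $j=1$, then $\rho_2=\rho_1=0$, and $H_2(0)=C_2(0)=0$ by \eqref{eq:exc}. This proves \eqref{eq:out}.

Let $x\in X$. Then $x\in A_j\subset A_{j-1}$, so $\rho_{j+1}=d_j+O(\delta)$ and $G_j=\Pi_j+O(\delta)$ at $x$. Over $x$ we have $\tau_i\ge d_j-\frac16$ for every $i>j$, by (S1) and \eqref{eq:exc}. Hence \eqref{eq:near} gives $\rho_{l+1}\ge d_j-\frac12$. So $\Pi_j(\rho_{l+1})\ge\frac12$, and \eqref{eq:in} follows.

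\subsubsection*{Step 5: The equation of $X$}
Put $T_l=S_l$ for $1\le l<k$, and $T_k=U_k$. These sets partition $\R^n\setminus V_0$. For $1\le j\le k$, define $g_j$ on $\R^n\setminus X$ by
\[
g_j=\begin{cases}P_0\cdot G_j(\rho_{l+1})&\text{on }T_l\setminus X,\ \ l\ge j,\\ 0&\text{on }V_{j-1}\setminus X.\end{cases}
\]
The function $P_0G_j(\rho_{l+1})$ is continuous on $M_l$. On the fibre over any $x\notin X$ in the closure of $T_l$, it has the constant value $g_j(x)$. Indeed, this is clear if $x\in T_l$, and the factor $P_0$ vanishes if $x\in V_0$. If $x\in S_i$ with $i<l$, it follows from \eqref{eq:out}; for $i\le j$ we get $\rho_{l+1}=\rho_j$ on the fibre, and the value is zero. Since $M_l\to\R^n$ is proper, $g_j$ is continuous. It vanishes on $V_j\setminus X$.

By (L), for large $e$ the function
\[
f_j=\begin{cases}P_j/(P_j+g_j^{2e})&\text{on }\R^n\setminus(X\cup V_j),\\ 1&\text{on }V_j\setminus X\end{cases}
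\]
is continuous on $\R^n\setminus X$, with values in $(0,1]$. By \eqref{eq:in} and properness, $g_j$ is bounded away from zero near each point of $X\cap S_j$. So $f_j$ tends to zero at these points.

Let $f_0\ge0$ be a polynomial whose zero set is the finite set $X\cap V_0$. Define $f=f_0f_1\cdots f_k$ outside $X$, and $f=0$ on $X$. Then $f$ is continuous and semialgebraic, it is analytic outside $V_k$, and $f^{-1}(0)=X$.

We check that $f$ is arc-analytic. Let $\gamma$ be a non-constant germ of an analytic arc at $0$, not contained in $X$. By arc-symmetry, $\gamma(s)\notin X$ for all small $s\ne0$, and these points lie in a single set $T_l$. The coordinates of $M_l$ are bounded and meromorphic along $\gamma$, so $\gamma$ lifts to an analytic arc in $M_l$. If $\gamma$ lies in $V_j$, then $f_j\circ\gamma=1$ for $s\ne0$. Otherwise $j\le l$, and $f_j\circ\gamma$ agrees with a meromorphic germ for $s\neq0$. Thus $f\circ\gamma$ is meromorphic and continuous, hence analytic.

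Outside $V_k$, the function $f$ is a rational expression in $x$ and $\rho_{k+1}$. Since $\rho_{k+1}$ is a root of $G_{k+1}\in\R(x)[t]$, Lemma~\ref{lem:deg} gives $\deg f\le d_{k+1}$. Proposition~\ref{prop:smooth} below, with $V=V_k$, makes $f$ of class $C^p$ and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Differentiable equations}\label{sec:smooth}

Newton's method improves differentiability at no cost in the degree.

\begin{proposition}\label{prop:smooth}
Let $f\in\A(\R^n)$ be analytic outside an algebraic set $V\ne\R^n$, and let $p\in\N$. There is $\tilde f\in\A(\R^n)$, of class $C^p$ and analytic outside $V$, with the same zero set as $f$ and with $\deg\tilde f\le\deg f$.
\end{proposition}

\begin{proof}
Suppose that $f$ is $C^p$ outside a non-empty algebraic set $W\subset V$. By noetherian induction, it suffices to find an $\tilde f$ that is $C^p$ outside an algebraic set $W'\subsetneq W$ and has the other required properties.

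Take an equation for $f$ over the function field of one irreducible component of $W$, multiply it by $t$, and pass to its monic square-free part. Extend the coefficients as in Step 1. This gives $W'\subsetneq W$ and a monic $F(x,t)$, with coefficients regular on $U=\R^n\setminus W'$, such that $F(x,0)=0$ and, for $x\in W\setminus W'$, the roots of $F(x,\cdot)$ are simple and include $f(x)$. Let $P,P'\ge0$ be equations of $W,W'$. For $x\in U$ put
\[
N_x(t)=t-\kappa\,\frac{FF_t}{F_t^2+F^2+P},\qquad\kappa=\frac{\varepsilon}{\varepsilon+P},
\]
where $\varepsilon$ is a positive regular function on $U$. Let $h(x)$ be the image of $f(x)$ under the $q$-th iterate of $N_x$, and put $h=f$ on $W'$. Then $h=f$ on $W$, and $h=0$ wherever $f=0$. We choose first $q$ and then $\varepsilon$.

Near $x_0\in W\setminus W'$, let $\varphi$ be the analytic root of $F$ with $\varphi(x_0)=f(x_0)$. Then $f=\varphi$ on $W$ near $x_0$. With $s=t-\varphi$, the analytic germ $N_x(t)-\varphi$ lies in the ideal $s\cdot(s,P)$. Hence $h-\varphi$ is a sum of terms $(f-\varphi)^iP^{q+1-i}\,\Theta_i(x,f)$ with $\Theta_i$ analytic.

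Write $d=\dist(x,W)$. By (L), there are $0<\alpha\le1$ and $\beta>0$, independent of $x_0$, such that $f$ is locally $\alpha$-H\"older and its derivatives of order at most $p$ are locally $O(d^{-\beta})$. So the derivatives of $h-\varphi$ of order at most $p$ are $O(d^{\alpha(q+1-p)-p\beta})$. For large $q$ this is $o(d)$. Then $h$ is $C^p$ on $U$ for every choice of $\varepsilon$. Enlarging $q$, we may assume that $P^qf$ is $C^p$ as well.

If $\kappa$ is regarded as a free parameter in $[0,1]$, then $\max_\kappa|h-f|$ is continuous and semialgebraic on $U$, and vanishes on $W\setminus W'$. It is therefore less than $P'$ on a semialgebraic neighbourhood of $W\setminus W'$. Choose $\varepsilon$ so that $q\kappa\le P'$ outside that neighbourhood. As $|N_x(t)-t|\le\kappa$, we get $|h-f|\le P'$ everywhere. So $h$ is continuous. It equals $f$ along arcs in $W$ and is meromorphic along all other arcs, hence it is arc-analytic. By Lemma~\ref{lem:deg}, $\tilde f=h^2+(P^qf)^2$ has the required properties.
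\end{proof}

\section{Sharpness of the bounds}\label{sec:sharp}

Restricting a continuous semialgebraic function to a hyperplane does not increase its degree. So it suffices to prove Theorem~\ref{thm:sharp} for $n=k+1$.

Fix $f\in\A(\R^n)$ with zero set $X$. Let $V\not\subset X$ be a nonsingular, irreducible, Zariski locally closed subset of $\R^n$. Consider the polynomials $F\in\R(V)[t]$ such that $F(x,f(x))=0$ on $V\setminus X$, outside a proper algebraic subset of $V$. They form a non-zero proper ideal. Let $F_V$ be its monic generator, and put $d(V)=\deg F_V\ge1$. Then $F_V$ is square-free and not divisible by $t$. If $V$ is open in $\R^n$, then $d(V)\le\deg f$.

\begin{lemma}\label{lem:step}
Let $V'\subset V$ be two such sets, with $\dim V'=\dim V-1$. Suppose that $X\cap\overline{V\setminus X}$ contains a non-empty open subset of $V'$. Scale $F_V$ so that its coefficients lie in the local ring of $V$ along $V'$ and do not all vanish on $V'$. Then its restriction to $V'$ is divisible by $tF_{V'}$. In particular, $d(V)\ge d(V')+1$.
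\end{lemma}

\begin{proof}
The scaling is possible because the local ring is a discrete valuation ring. By continuity, the scaled polynomial vanishes at $(x,f(x))$ for all $x\in V\cap\overline{V\setminus X}$ at which its coefficients are regular. The points of $V'\setminus X$ give divisibility by $F_{V'}$. The given open subset is Zariski dense in $V'$, and gives divisibility by $t$.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:sharp}: the compact example}
Let $q(x_1)=-\prod_{i=0}^{2k+1}(x_1-i)$. Put $V_{k+1}=\R^{k+1}$ and, for $1\le j\le k$,
\[
V_j=\{x_2^2+\dots+x_{j+1}^2=q(x_1),\ \ x_{j+2}=\dots=x_{k+1}=0\}.
\]
This set is irreducible and nonsingular, and has one compact component over each interval $2i\le x_1\le2i+1$, $0\le i\le k$. Let $X$ be the union, for $1\le j\le k$, of the component of $V_j$ over $[2j,2j+1]$. Lemma~\ref{lem:step} applies to each pair $V_j\subset V_{j+1}$. Hence $\deg f\ge d(V_1)+k\ge k+1$.\qed

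\subsubsection*{Proof of Theorem~\ref{thm:sharp}: the general example}
The two bounds agree for $k\le2$, so let $k\ge3$. For a large integer $N$, put
\[
q=\prod_{i=0}^N(x_1-i)(x_2-i),\qquad y_i=q\,x_{i+2}-1\quad(1\le i\le k-1).
\]
Let $\Omega=\{q\ne0\}\subset\R^2$, and call its bounded components \emph{cells}. The coordinates $(x_1,x_2,y)$ identify $\{q\ne0\}\subset\R^{k+1}$ with $\Omega\times\R^{k-1}$. If $Y$ is a proper coordinate subspace of $\R^{k-1}$, then $\Omega\times Y$ is a nonsingular algebraic subset of $\R^{k+1}$, because $y_i=0$ forces $q\ne0$. For each cell $c$, the set $c\times Y$ is one of its connected components, and so is arc-symmetric.

Assign to each cell $c$ a union $X_c$ of proper coordinate subspaces, possibly empty. Do this so that every quadruple of such unions occurs on the four cells around some vertex. Choose a cell $c_0$ with $X_{c_0}=\varnothing$, and a horizontal line $\ell$ meeting $c_0$. The set
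\[
X=\bigcup_c\,(c\times X_c)\ \cup\ \bigl((\ell\cap c_0)\times\{0\}\bigr)
\]
is arc-symmetric and has dimension $k$.

For a coordinate subspace $Y$, write $F_Y$ and $d(Y)$ for $F_{\Omega\times Y}$ and $d(\Omega\times Y)$. Lemma~\ref{lem:step}, applied to the curve $(\ell\cap\Omega)\times\{0\}$, gives $d(\{0\})\ge2$. The lemma also applies to every coordinate hyperplane $Y'$ of $Y$, because some cell has $X_c=Y'$. So $d(Y)\ge3$ for lines $Y$. We shall prove that, for coordinate subspaces $Z\subset Y$,
\begin{equation}\label{eq:three}
\dim Y=\dim Z+2\quad\Longrightarrow\quad d(Y)\ge d(Z)+3 .
\end{equation}
Starting from $\{0\}$ for odd $k$, and from a line for even $k$, this gives $\deg f\ge d(\R^{k-1})\ge\lceil3k/2\rceil$.

Suppose that \eqref{eq:three} fails. Use coordinates $(w,a,b)$ on $\Omega\times Y$, with $w\in\Omega\times Z$, and let $Y_1=\{b=0\}$ and $Y_2=\{a=0\}$. By Lemma~\ref{lem:step},
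\begin{equation}\label{eq:tight}
d(Y_1)=d(Y_2)=d(Z)+1,\qquad d(Y)=d(Z)+2 .
\end{equation}
Choose four cells around a vertex, three with $X_c=Z$ and one with $X_c=Y_1$. Let $W$ be the union of the four sets $c\times Z$. Let $\chi:W\to\{\pm1\}$ be $-1$ over the last cell and $+1$ over the others.

Below, \emph{generic} means outside a proper algebraic subset. Call a sign function on $W$ \emph{principal} if it is generically the sign of a non-zero rational function of $w$. Products of principal functions are principal. The function $\chi$ is not principal, by the usual four-quadrant obstruction (cf.\ \cite{AAB}). Indeed, move the vertex to the origin and fix a generic $z\in Z$. At the points $(\pm s_1,\pm s_2,z)$ with $0<s_1\ll s_2\ll1$, a non-zero polynomial has the sign of one of its terms. So the product of its four signs is $+1$.

Let $F\in\R[w,a,b][t]$ be a primitive polynomial proportional to $F_Y$. For $w\in W$, the function $f_w(a,b)=f(w,a,b)$ is an arc-analytic root of $F$ on $\R^2$, and $f_w(0,0)=0$. Put
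\[
D_w(a,b)=F_t(w,a,b,f_w(a,b)).
\]
Let $\sigma_1(w)$ and $\sigma_2(w)$ be the signs of $D_w(a,0)$ and $D_w(0,b)$ for small $a,b>0$. We show that $\chi\sigma_1$, $\sigma_2$ and $\sigma_1\sigma_2$ are principal. Their product is $\chi$, so this will be a contradiction.

\smallskip
\emph{The functions $\chi\sigma_1$ and $\sigma_2$.} By \eqref{eq:tight} and two applications of Lemma~\ref{lem:step}, $F(w,a,0,t)=a^et\,F_1(w,a,t)$, where $F_1$ is proportional to $F_{Y_1}$ and $F_1(w,0,t)$ is non-zero and proportional to $tF_Z$. Thus, for generic $w$ and near $a=t=0$,
\[
F(w,a,0,t)=a^e\,u(w,a,t)\;t\,(t-\varrho(w,a)).
\]
Here $u(w,0,0)$ is a non-zero rational function, and $\varrho$ is a non-zero power series in $a$ with coefficients in $\R(w)$ and no constant term. If $\chi(w)=-1$, then $f_w(a,0)=0$ and $D_w(a,0)=-a^eu\varrho$. If $\chi(w)=1$, then $f_w(a,0)=\varrho$ and $D_w(a,0)=a^eu\varrho$. So $\chi\sigma_1$ is principal. On $Y_2$ only the second alternative occurs, so $\sigma_2$ is principal.

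\smallskip
\emph{The function $\sigma_1\sigma_2$.} The resultant $R(w,a,b)$ of $F$ and $F_t$ is non-zero, and $D_w\ne0$ wherever $R\ne0$. Choose positive rationals $r_1<\dots<r_m$, $m\ge1$, that include every $r>0$ for which two distinct monomials $a^ib^j$ of $R$ become equal on $a=b^r$. Consider, near the origin of the open positive quadrant, the regions
\[
a\ge Cb^{r_1},\qquad Cb^{r_{i+1}}\le a\le C^{-1}b^{r_i}\ \ (1\le i<m),\qquad a\le C^{-1}b^{r_m}.
\]
For generic $w$ and large $C$, a single term of $R$ dominates in each region. So $D_w$ has constant signs $\epsilon_0(w),\dots,\epsilon_m(w)$ in them. By continuity, $\epsilon_0=\sigma_1$ and $\epsilon_m=\sigma_2$. It suffices to show that each $\epsilon_{i-1}\epsilon_i$ is principal.

Write $r_i=e_1/e_2$ with positive integers $e_1,e_2$, and substitute $a=\alpha s^{e_1}$, $b=s^{e_2}$. Then $F=s^eF^*(w,\alpha,s,t)$, where $\bar F=F^*|_{s=0}\ne0$. If $w\in(\Omega\times Z)\setminus X$, letting $s\to0$ gives $\bar F(w,\alpha,f(w,0,0))=0$ for all $\alpha$. Hence $F_Z$ divides $\bar F$. Doing the same for $w\in W$ shows that $t$ divides $\bar F$. By \eqref{eq:tight}, the multiplicity of the root $t=0$ is one or two.

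Weierstrass preparation in $\R(w,\alpha)[[s,t]]$ now writes $F^*$ as a unit $u$ times a distinguished polynomial of degree one or two, with discriminant $\Delta(s)$. All denominators are powers of one polynomial, so the factorization specializes at generic $(w,\alpha)$. It gives
\[
D_w(\alpha s^{e_1},s^{e_2})^2=s^{2e}\,u(s,f_w)^2\,\Delta(s).
\]
We have $\Delta\ne0$, because $R\ne0$. Therefore, for generic $(w,\alpha)$,
\[
D_w(\alpha s^{e_1},s^{e_2})=\varphi_w(\alpha)\,s^{e'}+\cdots,\qquad\varphi_w(\alpha)^2=Q(w,\alpha),
\]
with a fixed exponent $e'$ and a non-zero rational function $Q$.

By Bierstone and Milman \cite[Thm.\,1.1]{BM}, an arc-analytic semialgebraic function on the plane becomes analytic after finitely many point blowings-up. Apply this to $D_w(\alpha s^{e_1},s^{e_2})$ in the $(\alpha,s)$-plane, divide by $s^{e'}$, and restrict to the strict transform of the line $s=0$. It follows that $\varphi_w$ extends to a meromorphic function on $\R$.

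Write $Q=Q_1^2Q_2$, where $Q_1\in\R(w,\alpha)$ and $Q_2\in\R(w)[\alpha]$ is square-free. For generic $w$, the polynomial $Q_2(w,\cdot)$ has simple roots and is the square of the meromorphic function $\varphi_w/Q_1$. So it has no real roots, and $\varphi_w/Q_1$ has constant sign. Hence $\epsilon_{i-1}\epsilon_i$ is the product of the signs of $Q_1(w,\alpha)$ as $\alpha\to+\infty$ and as $\alpha\to0^+$. Both of these are principal. This proves \eqref{eq:three} and Theorem~\ref{thm:sharp}.\qed

\end{document}
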